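\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*),itemsep=3pt,topsep=3pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1} (#2).}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

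\begin{document}
\title{Low Mach number limit for the non-isentropic Euler equations up to the incompressible lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The incompressible limit of the non-isentropic Euler equations is established for ill-prepared Sobolev data with entropy variations of order one. In dimension $d\geq 3$, no decay of the entropy is required beyond its membership in $H^s$. We prove that the compressible solutions exist as long as the incompressible solution does and converge to it uniformly in space. This holds on the whole space and on periodic boxes growing at an arbitrarily slow rate. The proof transfers a time-averaged Riemann--Lebesgue property from a limiting acoustic operator to local measurements of the nonlinear solution.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $a,\varrho:\R^2\to(0,\infty)$ be smooth and let $\Lambda_\eps$ be either $\R^d$ or a periodic box of side length $\ell_\eps$. At Mach number $\eps$, an inviscid gas in $\Lambda_\eps$ obeys
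\begin{equation}\label{eq:euler}
\begin{cases}
a(S,\eps p)(\partial_tp+u\cdot\nabla p)+\eps^{-1}\dv u=0,\\
\varrho(S,\eps p)(\partial_tu+u\cdot\nabla u)+\eps^{-1}\nabla p=0,\\
\partial_tS+u\cdot\nabla S=0,
\end{cases}
\end{equation}
where $u$ is the velocity, $S$ is the entropy and the pressure is proportional to $e^{\eps p}$. We study the limit $\eps\to0$ for ill-prepared data, for which $\nabla p$ and $\dv u$ are initially of order one. Sound waves of order one then travel at speed $\eps^{-1}$ through a heterogeneous medium that moves with the flow. With $\varrho_0(S)=\varrho(S,0)$, the expected limit is the inhomogeneous incompressible Euler system
\begin{equation}\label{eq:limit}
\varrho_0(S)(\partial_tv+v\cdot\nabla v)+\nabla\pi=0,\quad \dv v=0,\quad \partial_tS+v\cdot\nabla S=0.
\end{equation}

For well-prepared data, the limit was justified by \citet{KM} and, with variable entropy, by \citet{Sch}. If the entropy is constant, then the sound waves solve a wave equation with constant coefficients to leading order. \citet{Ukai} and \citet{Iso} used its dispersion to treat ill-prepared data, and Strichartz estimates also give lower bounds for the lifespan, see for instance \citet{DH}.

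The work closest to ours is that of \citet{MS01} on the full system \eqref{eq:euler}. They proved uniform $H^s$-bounds on a short time interval. On $\R^d$, they further obtained convergence in $L^2(0,T;H^{s'}_{\mathrm{loc}})$, $s'<s$, wherever such bounds hold, provided that
\begin{equation}\label{eq:decay}
|S_0(x)|\leq C|x|^{-1-\iota},\quad |\nabla S_0(x)|\leq C|x|^{-2-\iota},\quad \text{for some }\iota>0.
\end{equation}
Their proof uses microlocal defect measures to show that only eigenvalues of the acoustic operator can obstruct local decay, and \eqref{eq:decay} excludes such eigenvalues. Conditions of this type reappear in the extensions to exterior domains and to heat-conducting fluids by \citet{Al05,Al06} and to magnetohydrodynamics by \citet{JJL}. On a fixed periodic box the sound waves persist, and formally they exert an additional force on the limit, see \citet{BDGL} and \citet{MS03}. For viscous fluids on expanding domains, \citet{FN} and \citet{FNS} assume that the size of the domain is much larger than $\eps^{-1}$, so that no sound wave has time to return.

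This leaves three questions for \eqref{eq:euler} with variable entropy, to which we have seen no answer. Does the limit hold for general Sobolev data, without \eqref{eq:decay}? Do the compressible solutions live as long as the incompressible one, or can the sound waves steepen into shocks earlier? Does the limit hold on large boxes that the sound waves cross many times? Strichartz estimates are not available here, since the medium depends on time and may trap rays.

We answer all three questions for $d\geq3$, and the last two also for $d=2$ under an integrability condition. The idea comes from statistics. To estimate the speed of a stochastic wave equation, \citet{Zie} tests the solution against a localised kernel and rescales. This produces waves on growing domains at diverging times, which are controlled by letting them inherit the Riemann--Lebesgue property of the limiting operator on $\R^d$, in the sense of \citet{Gold}. No norm decay and no geometric information enter. The low Mach number limit has the same structure, with $\eps^{-1}$ as the diverging time. We prove a time-averaged form of the inheritance which tolerates moving coefficients and is uniform in the position of the kernel. This uniformity is what gives access to the lifespan.

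\subsection{An overview of the main results}
Let $s>d/2+1$ be an integer and $\ell_\eps\to\infty$, where $\ell_\eps=\infty$ stands for the whole space. Suppose that the data are bounded in $H^s(\Lambda_\eps)$ and that the initial velocity and entropy converge in $L^2$. Let $T_*$ be the lifespan of the corresponding solution $(v,S)$ to \eqref{eq:limit} on $\R^d$. Theorem~\ref{thm:main} in Section~\ref{sec:limit} shows for $d\geq3$ and every $T<T_*$ that the solutions to \eqref{eq:euler} exist on $[0,T]$ for small $\eps$, stay bounded in $H^s$ and satisfy
\[
\int_0^T\|(p^\eps,u^\eps-v)(t)\|_{W^{1,\infty}}^2\dd t+\sup_{t\leq T}\|(S^\eps-S)(t)\|_{W^{1,\infty}}\to0,\quad\eps\to0.
\]
No relation between $\ell_\eps$ and $\eps$ is imposed. For $d=2$ the same is true if the initial entropy also lies in $W^{2,3/2}(\R^2)$.

The central objects are the local measurements
\[
X^\eps(t,y)=\int_{\R^d}U^\eps(t,y+x)\cdot L\phi(x)\dd x,\quad U^\eps=(p^\eps,u^\eps),\quad L(p,u)=(\dv u,\nabla p),
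\]
for a smooth, compactly supported kernel $\phi$. In Section~\ref{sec:scaling}, we show that on time windows of length $\eps K$ they are described by a unitary group on $\R^d$ with frozen coefficients. Its generator has no non-zero eigenvalues. We deduce this in Section~\ref{sec:model} from a theorem of \citet{KT} on potentials in $L^{(d+1)/2}$, which for $d=3$ is exactly the integrability provided by $H^s$.

In Section~\ref{sec:decay}, we average over the windows and obtain
\[
\int_0^T\sup_{y}|X^\eps(t,y)|^2\dd t\to0,\quad\eps\to0.
\]
Near the origin this follows from Wiener's theorem. Far from it the medium is almost homogeneous, and a Riemann--Lebesgue lemma for the light cone applies. A tame version of the estimates of \citet{MS01} then bounds the $H^s$-norm in terms of the incompressible solution alone, so that the argument can be continued up to $T_*$. Section~\ref{sec:illustration} shows that $\ell_\eps\to\infty$ cannot be dropped and lists what remains open. The more technical proofs are collected in Appendix~\ref{sec:proofs}.

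\section{The model}\label{sec:model}
\subsection{Notation}
Fix $d\geq2$, an integer $s>d/2+1$ and $\alpha\in(0,1)$ with $\alpha<s-1-d/2$. The parameter $\eps\in(0,1]$ runs through a sequence tending to zero. For $\ell_\eps\in[1,\infty)$ we set $\Lambda_\eps=\R^d/\ell_\eps\mathbb{Z}^d$, identify functions on $\Lambda_\eps$ with periodic functions on $\R^d$, and write $|x|_\eps$ for the distance from $x$ to $\ell_\eps\mathbb{Z}^d$. For $\ell_\eps=\infty$ we set $\Lambda_\eps=\R^d$ and $|x|_\eps=|x|$. In both cases $Q_\eps=(-\ell_\eps/2,\ell_\eps/2)^d$. Norms without a domain refer to $\Lambda_\eps$ with the unnormalised Lebesgue measure.

The embeddings $H^s\subset C^{1,\alpha}$ and $H^{s-1}\subset L^\infty$ hold with constants independent of $\ell_\eps\geq1$. So does the Gagliardo--Nirenberg--Moser inequality (see \citet[Chapter 13.3]{Tay})
\begin{equation}\label{eq:moser}
\|\partial^{\beta_1}f_1\cdots\partial^{\beta_j}f_j\|_{L^2}\lesssim\sum_{i}\|f_i\|_{H^m}\prod_{l\neq i}\|f_l\|_{L^\infty},\quad|\beta_1|+\dots+|\beta_j|\leq m.
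\end{equation}
For vector fields we write $(\curl w)_{ij}=\partial_iw_j-\partial_jw_i$ and $(w\wedge w')_{ij}=w_iw'_j-w_jw'_i$. In $L^2(\R^d)$, the curl-free fields form the orthogonal complement of the divergence-free fields. Hence, if $r$ and $1/r$ are positive bounded functions and $m\in L^2(\R^d;\R^d)$, there is exactly one $w\in L^2(\R^d;\R^d)$ with
\begin{equation}\label{eq:helmholtz}
\dv w=0,\quad\curl(rw-m)=0,
\end{equation}
and it satisfies $\|w\|_{L^2(\R^d)}\leq\|1/r\|_{L^\infty(\R^d)}\|m\|_{L^2(\R^d)}$.

\subsection{The Euler model}
Write $U=(p,u)$, $W=(U,S)$, $D_t=\partial_t+u\cdot\nabla$ and $E=\mathrm{diag}(a,\varrho I_d)$. Then \eqref{eq:euler} reads
\begin{equation}\label{eq:compact}
D_tU+\eps^{-1}E(S,\eps p)^{-1}LU=0,\quad D_tS=0.
\end{equation}
For fixed $\eps$, this is a symmetric hyperbolic system. By \citet{Kato} and \citet[Chapter 2]{Maj}, data in $H^s$ have a unique maximal solution, continuous with values in $H^s$. It depends continuously on the data, retains higher regularity and persists as long as its $H^s$-norm is bounded. We denote by $W^\eps$ the solution with data $W_0^\eps=(p_0^\eps,u_0^\eps,S_0^\eps)$.

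\begin{assumption}[Domain, $\ell_\eps$]\label{ass:domain}
The side lengths $\ell_\eps\in[1,\infty]$ tend to infinity as $\eps\to0$.
\end{assumption}

\begin{assumption}[Initial, $u_0$, $S_0$]\label{ass:initial}
We have $\|W_0^\eps\|_{H^s}\leq M_0$ for all $\eps$, and there is $(u_0,S_0)\in H^s(\R^d)$ with $\|(u_0^\eps-u_0,S_0^\eps-S_0)\|_{L^2(Q_\eps)}\to0$. If $d=2$, then in addition $S_0\in W^{2,3/2}(\R^2)$.
\end{assumption}

Let $v_0$ be the solution to \eqref{eq:helmholtz} for $r=\varrho_0(S_0)$ and $m=\varrho_0(S_0)u_0$. By a solution to \eqref{eq:limit} on $[0,T]$ we mean a pair
\[
(v,S)\in L^\infty(0,T;H^s(\R^d))\cap\mathrm{Lip}([0,T];L^2(\R^d))
\]
with initial value $(v_0,S_0)$ such that $\dv v=0$, $\partial_tS+v\cdot\nabla S=0$ and $\varrho_0(S)(\partial_tv+v\cdot\nabla v)$ is curl-free. The lifespan $T_*\in[0,\infty]$ is the supremum of all $T$ for which a solution exists.

\begin{lemma}[Uniqueness for the limit]\label{lem:unique}
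There is at most one solution to \eqref{eq:limit} on $[0,T]$.
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:wp}.
\end{proof}

The singular term in \eqref{eq:euler} does not act on the modified vorticity $\omega=\curl(\varrho_0(S)u)$ of \citet{MS01}. Indeed, let $h$ be the smooth function with $qh(S,q)=1-\varrho(S,0)/\varrho(S,q)$. Since $D_t\varrho_0(S)=0$, the field $m=\varrho_0(S)u$ satisfies
\begin{equation}\label{eq:momentum}
D_tm+\eps^{-1}\nabla p=h(S,\eps p)\,p\nabla p.
\end{equation}
Taking the curl and inserting $\partial_km_j=\omega_{kj}+\partial_jm_k$ gives
\begin{equation}\label{eq:vorticity}
\begin{aligned}
D_t\omega_{ij}={}&-\sum_k(\partial_iu_k\,\omega_{kj}-\partial_ju_k\,\omega_{ki})-\sum_ku_k\big(\nabla u_k\wedge\nabla\varrho_0(S)\big)_{ij}\\
&+p\,\partial_Sh(S,\eps p)\,(\nabla S\wedge\nabla p)_{ij}.
\end{aligned}
\end{equation}

\subsection{The acoustic group}
For $\sigma\in H^s(\R^d)$, let $\mathcal H_\sigma$ be the space $L^2(\R^d;\R^{1+d})$ with the inner product $\langle Z,Z'\rangle_\sigma=\int E(\sigma,0)Z\cdot Z'\dd x$. It is complexified whenever we refer to spectra. As $L$ is skew-adjoint on $L^2$, the operator
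\[
\cL_\sigma=E(\sigma,0)^{-1}L,\quad D(\cL_\sigma)=\{Z\in L^2:LZ\in L^2\},
\]
is skew-adjoint on $\mathcal H_\sigma$ and generates a unitary group $R_\sigma(\tau)=e^{\tau\cL_\sigma}$. By the usual local energy inequality, this group propagates supports at a speed of at most $\sup_x(a\varrho)(\sigma(x),0)^{-1/2}$.

\begin{lemma}[Absence of trapped modes]\label{lem:eigen}
Let $\sigma\in H^s(\R^d)$, and suppose that $\sigma\in W^{2,3/2}(\R^2)$ if $d=2$. Then $\cL_\sigma$ has no non-zero eigenvalue.
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:spectral}.
\end{proof}

\subsection{Uniform well-posedness}
The next estimate follows the method of \citet{MS01}. We need two additional features: the constants do not depend on the box, and the exponent contains only the Lipschitz norm.

\begin{proposition}[Tame uniform estimate]\label{prop:tame}
There are continuous non-decreasing functions $C_1,C_2$, depending only on $d,s,a,\varrho$, with the following property. If $W\in C([0,T];H^s)$ solves \eqref{eq:euler} and $\eps\|W(t)\|_{H^s}\leq1$ on $[0,T]$, then
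\[
\|W(t)\|_{H^s}\leq C_1\Big(C_1(\|W(0)\|_{H^s})\exp\int_0^tC_2(\|W(t')\|_{W^{1,\infty}})\dd t'\Big),\quad t\in[0,T].
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{sec:wp}.
\end{proof}

\begin{corollary}[Uniform local existence]\label{cor:local}
For every $M_0$ there are $M\geq1$ and $\tau_0>0$ such that, for $\eps\leq1/M$ and $\ell_\eps\geq1$, all data of $H^s$-norm at most $M_0$ have a solution on $[0,\tau_0]$ of $H^s$-norm at most $M$.
\end{corollary}
\begin{proof}
Set $M=1+M_0+C_1(2C_1(M_0))$ and choose $\tau_0$ with $\exp(\tau_0C_2(cM))\leq2$, where $c$ is the constant of the embedding $H^s\subset W^{1,\infty}$. As long as $t\leq\tau_0$ and the norm has not exceeded $M$, Proposition~\ref{prop:tame} bounds it by $M-1$. The claim follows by continuity.
\end{proof}

\section{Scaling limits}\label{sec:scaling}
In this section and the next we work under an a priori bound, which is removed in Section~\ref{sec:limit}.

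\begin{assumption}[Bound, $T$]\label{ass:bound}
There is $M<\infty$ such that, for all small $\eps$, the solution $W^\eps$ exists on $[0,T]$ and $\sup_{t\leq T}\|W^\eps(t)\|_{H^s}\leq M$.
\end{assumption}

The entropy and the modified vorticity evolve on the slow time scale and stay localised.

\begin{lemma}[Limits of the slow variables]\label{lem:slow}
Grant Assumptions~\ref{ass:domain}, \ref{ass:initial} and \ref{ass:bound}.
\begin{enumerate}
\item Every subsequence has a further subsequence along which $S^\eps\to S$ in $C([0,T];C^1_{\mathrm{loc}}(\R^d))$, $\omega^\eps\to\omega$ in $C([0,T];C_{\mathrm{loc}}(\R^d))$ and $u^\eps\to v$ weakly-$*$ in $L^\infty((0,T)\times\R^d)$. The limits satisfy $(v,S)\in L^\infty(0,T;H^s(\R^d))$, $\partial_tS+v\cdot\nabla S=0$ and $S(0)=S_0$. For every $t$, the function $\sigma=S(t)$ satisfies the hypotheses of Lemma~\ref{lem:eigen}.
\item If $A_\eps\to\infty$, then
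\[
\sup_{t\leq T}\sup_{|x|_\eps\geq A_\eps}\big(|S^\eps|+|\nabla S^\eps|+|\omega^\eps|\big)(t,x)\to0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:slowproof}.
\end{proof}

Fix a kernel $\phi\in C_c^\infty(\R^d;\R^{1+d})$ and define the local measurements
\begin{equation}\label{eq:measurement}
X^\eps(t,y)=\int_{\R^d}U^\eps(t,y+x)\cdot L\phi(x)\dd x=-\int_{\R^d}(LU^\eps)(t,y+x)\cdot\phi(x)\dd x.
\end{equation}
They are bounded and Lipschitz in $y$, uniformly in $\eps$ and $t$. On the fast time scale, they follow the acoustic group of any medium that is locally close to $S^\eps(t)$.

\begin{proposition}[Scaling limit for local measurements]\label{prop:scaling}
Grant Assumption~\ref{ass:bound}. Let $\sigma\in H^s(\R^d)$, $\Psi=\cL_\sigma\phi$ and $K\in\mathbb N$. Let $B$ be a ball centred at zero whose interior contains the supports of $R_\sigma(\tau)\Psi$ for $0\leq\tau\leq K$. Then, for $y\in\R^d$, $0\leq t\leq T-\eps K$ and $0\leq k\leq K$,
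\[
\big|X^\eps(t+\eps k,y)-\langle U^\eps(t,y+\cdot),R_\sigma(k)\Psi\rangle_\sigma\big|\leq C\big(\eps+\|S^\eps(t,y+\cdot)-\sigma\|_{L^\infty(B)}\big),
\]
where $C$ does not depend on $\eps$, $t$ or $y$.
\end{proposition}
\begin{proof}
Let $Z(\tau)=U^\eps(t+\eps\tau,y+\cdot)$. By \eqref{eq:compact}, we have $\partial_\tau Z+\cL_\sigma Z=F$ with
\[
F=-\eps u^\eps\cdot\nabla Z+\big(E(\sigma,0)^{-1}-E(S^\eps,\eps p^\eps)^{-1}\big)LZ,
\]
where $W^\eps$ is evaluated at $(t+\eps\tau,y+\cdot)$. The functions $W^\eps$, $\nabla W^\eps$ and $\partial_tS^\eps$ are uniformly bounded. Hence $\|F(\tau)\|_{L^\infty(B)}$ is bounded by the right-hand side of the claim for $0\leq\tau\leq K$. Since $\Psi\in H^1(\R^d)\subset D(\cL_\sigma)$ and $R_\sigma(k-\tau)\Psi$ is supported inside $B$, integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\tau}\langle Z(\tau),R_\sigma(k-\tau)\Psi\rangle_\sigma=\langle F(\tau),R_\sigma(k-\tau)\Psi\rangle_\sigma,\quad0\leq\tau\leq k.
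\]
It remains to integrate in $\tau$ and to note that $\langle Z(k),\Psi\rangle_\sigma=X^\eps(t+\eps k,y)$.
\end{proof}

\section{Asymptotic decay of the sound waves}\label{sec:decay}
A skew-adjoint operator has the Riemann--Lebesgue property if its group tends to zero in the weak operator topology. We use two variants for the limiting operators on $\R^d$. The first is Wiener's theorem and holds in the mean. The second concerns the homogeneous medium $\sigma=0$ and is uniform under translations.

\begin{lemma}[Riemann--Lebesgue properties of the limiting groups]\label{lem:RL}
Let $\Psi=\cL_\sigma\phi$.
\begin{enumerate}
\item If $\cL_\sigma$ has no non-zero eigenvalue, then
\[
\frac1{K^2}\sum_{k,l=0}^{K-1}|\langle R_\sigma(k)\Psi,R_\sigma(l)\Psi\rangle_\sigma|^2\to0,\quad K\to\infty.
\]
\item If $\sigma=0$, then $\Gamma(\tau)\coloneqq\sup_{y\in\R^d}|\langle R_0(\tau)\Psi,\Psi(\cdot-y)\rangle_0|\to0$ as $|\tau|\to\infty$.
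\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:spectral}.
\end{proof}

\begin{remark}[Averaging in time]
The inheritance of the Riemann--Lebesgue property on growing domains is formulated in \citet[Section 4]{Zie} for each fixed time. In that form it can fail when waves return. For the Dirichlet Laplacian on $(-1,1)$, the group $e^{it(-\Delta)^{1/2}}$ is the identity at $t=4$, whatever the resolution. We therefore borrow the idea but no statement from that paper. Returning waves do no harm below, because every window of length $\eps K$ is treated afresh and the estimate on it only involves the total energy.
\end{remark}

The decay of the Gram matrices in Lemma~\ref{lem:RL} is turned into decay of measurements by a Bessel-type inequality. For vectors $Z,g_0,\dots,g_{K-1}$ in a real Hilbert space,
\begin{equation}\label{eq:bessel}
\frac1K\sum_k\langle Z,g_k\rangle^2\leq\|Z\|^2\Big(\frac1{K^2}\sum_{k,l}\langle g_k,g_l\rangle^2\Big)^{1/2}.
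\end{equation}
Indeed, with $c_k=\langle Z,g_k\rangle$ we have $\sum_kc_k^2\leq\|Z\|\,\|\sum_kc_kg_k\|$, and the Cauchy--Schwarz inequality bounds $\|\sum_kc_kg_k\|^2$ by $\sum_kc_k^2\,(\sum_{k,l}\langle g_k,g_l\rangle^2)^{1/2}$.

\begin{proposition}[Uniform Riemann--Lebesgue property in the mean]\label{prop:decay}
Grant Assumptions~\ref{ass:domain}, \ref{ass:initial} and \ref{ass:bound}. Then, as $\eps\to0$,
\[
\int_0^T\sup_{y\in\R^d}|X^\eps(t,y)|^2\dd t\to0\quad\text{and}\quad\int_0^T\|LU^\eps(t)\|_{L^\infty}^2\dd t\to0.
\]
\end{proposition}
\begin{proof}
It suffices to argue along a subsequence as in Lemma~\ref{lem:slow}(i).

\step{1}{Reduction to windows} Let $G^\eps:[0,T]\to[0,\infty)$ be measurable and uniformly bounded, and extend it by zero. We claim that $\int_0^TG^\eps\dd t\to0$ if
\begin{equation}\label{eq:window}
\lim_{K\to\infty}\limsup_{\eps\to0}\frac1K\sum_{k=0}^{K-1}G^\eps(t+\eps k)=0\quad\text{for every }t\in[0,T).
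\end{equation}
Indeed, $\int_0^TG^\eps\dd t$ differs from the integral of the average in \eqref{eq:window} by $O(\eps K)$. Apply the reverse Fatou lemma as $\eps\to0$ and then dominated convergence as $K\to\infty$.

\step{2}{Measurements near the origin} Fix $y\in\R^d$, $t<T$ and $K$. Apply Proposition~\ref{prop:scaling} with $\sigma=S(t,y+\cdot)$. The error tends to zero by Lemma~\ref{lem:slow}(i). Once $\ell_\eps$ exceeds the diameter of $B$, the restriction of $U^\eps(t,y+\cdot)$ to $B$ has $L^2$-norm at most $M$. Thus \eqref{eq:bessel} in $\mathcal H_\sigma$ yields
\[
\limsup_{\eps\to0}\frac1K\sum_{k=0}^{K-1}|X^\eps(t+\eps k,y)|^2\leq C\Big(\frac1{K^2}\sum_{k,l=0}^{K-1}\langle R_\sigma(k)\Psi,R_\sigma(l)\Psi\rangle_\sigma^2\Big)^{1/2},
\]
with $C$ independent of $K$. The right-hand side vanishes as $K\to\infty$ by Lemmas~\ref{lem:eigen} and \ref{lem:RL}(i). Step 1 shows that $\int_0^T|X^\eps(t,y)|^2\dd t\to0$.

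Since $X^\eps$ is uniformly Lipschitz in $y$, a finite net gives the same for $\sup_{|y|\leq A}|X^\eps(t,y)|^2$ and every fixed $A$. By a diagonal argument and periodicity, there is a sequence $A_\eps\to\infty$ with
\begin{equation}\label{eq:near}
\int_0^T\sup_{|y|_\eps\leq A_\eps}|X^\eps(t,y)|^2\dd t\to0.
\end{equation}

\step{3}{Measurements far from the origin} Let $G^\eps(t)$ be the supremum of $|X^\eps(t,y)|^2$ over $|y|_\eps>A_\eps$, or zero if there is no such $y$. Fix $t<T$ and $K$, and choose arbitrary points $y_0,\dots,y_{K-1}$ with $|y_k|_\eps>A_\eps$. Apply Proposition~\ref{prop:scaling} with $\sigma=0$, and let $r$ be the radius of $B$. By Lemma~\ref{lem:slow}(ii) with $A_\eps-r$ in place of $A_\eps$, we have
\[
X^\eps(t+\eps k,y_k)=\int_{\Lambda_\eps}E(0,0)U^\eps(t)\cdot g_k\dd x+o(1),
\]
uniformly in the choice of the points. Here $g_k$ is the function $(R_0(k)\Psi)(\cdot-y_k)$, periodised if $\ell_\eps<\infty$.

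If $\ell_\eps>4r$, then at most one periodic copy of $y_l+B$ meets $y_k+B$. The group $R_0$ is unitary and commutes with translations, so
\[
\Big|\int_{\Lambda_\eps}E(0,0)g_k\cdot g_l\dd x\Big|\leq\Gamma(k-l).
\]
We apply \eqref{eq:bessel} in the weighted space $L^2(\Lambda_\eps)$ and take the supremum over the points. This gives
\[
\limsup_{\eps\to0}\frac1K\sum_{k=0}^{K-1}G^\eps(t+\eps k)\leq C\Big(\frac1{K^2}\sum_{k,l=0}^{K-1}\Gamma(k-l)^2\Big)^{1/2},
\]
with $C$ independent of $K$. The right-hand side tends to zero by Lemma~\ref{lem:RL}(ii). Step 1 and \eqref{eq:near} prove the first claim.

\step{4}{Removing the kernel} Let $\chi$ be a standard mollifier, and let $X_i^\eps$ be the measurement for $\phi=\eta^{-d}\chi(\cdot/\eta)e_i$, where $e_0,\dots,e_d$ is the standard basis of $\R^{1+d}$. As $LU^\eps$ is bounded in $C^{0,\alpha}$, \eqref{eq:measurement} implies
\[
\|LU^\eps(t)\|_{L^\infty}\leq C\eta^\alpha+\sum_{i=0}^d\sup_y|X^\eps_i(t,y)|.
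\]
The second claim follows by letting first $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{remark}[Related arguments]
The uniform consequence of Wiener's theorem in Step 2 is a form of the RAGE theorem. That theorem was applied to low Mach number limits with time-independent acoustic operators by \citet{Fei}. Comparing an evolution with a unitary group on successive short windows goes back at least to \citet{CKRZ}. The separation of a near and a far region is reminiscent of the scattering theory of \citet{Enss}.
\end{remark}

\section{Passing to the incompressible limit}\label{sec:limit}
We measure the distance to a solution $(v,S)$ of \eqref{eq:limit} by
\[
\mathrm{err}_\eps(T)=\int_0^T\|(p^\eps,u^\eps-v)(t)\|^2_{W^{1,\infty}(Q_\eps)}\dd t+\sup_{t\leq T}\|(S^\eps-S)(t)\|_{W^{1,\infty}(Q_\eps)}.
\]

\begin{proposition}[Convergence under the a priori bound]\label{prop:conv}
Grant Assumptions~\ref{ass:domain}, \ref{ass:initial} and \ref{ass:bound}. Then \eqref{eq:limit} has a solution $(v,S)$ on $[0,T]$, and $\mathrm{err}_\eps(T)\to0$.
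\end{proposition}
\begin{proof}
See Appendix~\ref{sec:convproof}.
\end{proof}

\begin{theorem}[Incompressible limit on the full lifespan]\label{thm:main}
Grant Assumptions~\ref{ass:domain} and \ref{ass:initial}. Then $T_*>0$. For every $T<T_*$, the solution $W^\eps$ exists on $[0,T]$ for all small $\eps$, and
\[
\limsup_{\eps\to0}\sup_{t\leq T}\|W^\eps(t)\|_{H^s}<\infty,\quad\lim_{\eps\to0}\mathrm{err}_\eps(T)=0.
\]
Moreover, $T_*$ is exactly the supremum of the times $T$ for which Assumption~\ref{ass:bound} holds.
\end{theorem}
\begin{proof}
Let $T'$ be that supremum. Corollary~\ref{cor:local} gives $T'>0$. Proposition~\ref{prop:conv} gives $T'\leq T_*$ and $\mathrm{err}_\eps(T)\to0$ for $T<T'$. It remains to exclude $T'<T_*$.

In that case $T'$ is finite, $(v,S)$ is defined on $[0,T']$, and
\[
M_*=C_1\Big(C_1(M_0)\exp\int_0^{T'}C_2\big(\|(0,v,S)(t)\|_{W^{1,\infty}(\R^d)}\big)\dd t\Big)<\infty.
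\]
Let $T<T'$. On $[0,T]$, the functions $t\mapsto\|W^\eps(t)\|_{W^{1,\infty}}$ are uniformly bounded. By Proposition~\ref{prop:conv}, they converge in measure to $\|(0,v,S)(t)\|_{W^{1,\infty}(\R^d)}$. Proposition~\ref{prop:tame} applies for small $\eps$, and dominated convergence yields
\[
\limsup_{\eps\to0}\sup_{t\leq T}\|W^\eps(t)\|_{H^s}\leq M_*.
\]
This bound does not depend on $T<T'$. Let $\tau_0$ be the time from Corollary~\ref{cor:local} for data of norm $M_*+1$, and take $T>T'-\tau_0$. Restarting at time $T$ shows that Assumption~\ref{ass:bound} holds on $[0,T+\tau_0]$. This contradicts the definition of $T'$.
\end{proof}

By interpolation, the convergence also holds in $L^2(0,T;H^{s'}_{\mathrm{loc}})$ for all $s'<s$. Since the rate in Assumption~\ref{ass:domain} is arbitrary, the thresholds for the Mach number and for the size of the box decouple.

\begin{corollary}[Large periodic boxes]\label{cor:box}
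Let $d\geq2$, let $(p_0,u_0,S_0)\in H^s(\R^d)$ have compact support, and let $T<T_*$ and $\eta>0$. There are $\eps_0>0$ and $\ell_0<\infty$ such that, for all $\eps\leq\eps_0$ and all side lengths $\ell\in[\ell_0,\infty]$, the solution with the periodised data exists on $[0,T]$ and $\mathrm{err}_\eps(T)\leq\eta$.
\end{corollary}
\begin{proof}
Otherwise the conclusion fails along a sequence $\eps\to0$, $\ell_\eps\to\infty$, contrary to Theorem~\ref{thm:main}.
\end{proof}

The theorem also delays shock formation in every heterogeneous gas at rest, whether or not it traps rays.

\begin{corollary}[Small sound waves in a heterogeneous gas]
Let $d\geq3$ and $(p_0,u_0,S_0)\in H^s(\R^d)$ with $\curl(\varrho_0(S_0)u_0)=0$. Let $\mathcal T(\eps)$ be the lifespan for \eqref{eq:euler} on $\R^d$ at Mach number one with data $(\eps p_0,\eps u_0,S_0)$. Then $\eps\mathcal T(\eps)\to\infty$ as $\eps\to0$.
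\end{corollary}
\begin{proof}
A triple $(p,u,S)$ solves \eqref{eq:euler} at Mach number $\eps$ if and only if $(\eps p,\eps u,S)(\eps t,x)$ solves it at Mach number one. Here $v_0=0$, so $(0,S_0)$ is a stationary solution to \eqref{eq:limit} and $T_*=\infty$.
\end{proof}

\section{Illustration}\label{sec:illustration}
The classical simple wave shows that the boxes have to grow, even if the entropy is constant.

\begin{example}[A box of fixed size]
Consider the polytropic gas $a=1/\gamma$, $\varrho(S,q)=\exp((1/\gamma-1)q-S/\gamma)$ with $\gamma>1$, and let $\ell_\eps=2\pi$. Take $S=0$ and $u=(w(t,x_1),0,\dots,0)$, and define $p$ through
\[
\sqrt\gamma\exp\Big(\frac{\gamma-1}{2\gamma}\eps p\Big)=\sqrt\gamma+\frac{\gamma-1}2\eps w.
\]
Then \eqref{eq:euler} reduces to the Burgers equation
\[
\partial_tw+\Big(\frac{\sqrt\gamma}{\eps}+\frac{\gamma+1}2w\Big)\partial_1w=0.
\]
For $w(0)=\sin x_1$ and small $\eps$, the data are bounded in $H^s$ and their divergence-free part is zero. The incompressible solution is therefore the global solution $v=0$. However, $\|w(t)\|_{L^\infty}=1$, and $\partial_1w$ blows up at time $2/(\gamma+1)$ for every $\eps$. Both the convergence and the lifespan bound of Theorem~\ref{thm:main} fail.
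\end{example}

\begin{remark}[What remains open]
\begin{enumerate}
\item[]
\item The argument gives no rate of convergence, and we do not treat solid walls.
\item Corollary~\ref{cor:box} constrains all limit points on a fixed large box, but it does not identify them. The averaging problem of \citet{MS03} is not solved here.
\item We do not know whether the additional condition for $d=2$ is necessary. It enters only through Lemma~\ref{lem:eigen}. The exponent $(d+1)/2$ used there is optimal for Schr\"odinger operators, see \citet{IJ}, so a proof for all of $H^s(\R^2)$ would need a different idea.
\end{enumerate}
\end{remark}

\appendix
\section{Remaining proofs}\label{sec:proofs}
\subsection{Well-posedness proofs}\label{sec:wp}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
For a solution $(v,S)$, the acceleration $b=\partial_tv+v\cdot\nabla v$ lies in $L^\infty(0,T;L^2)$ and satisfies
\[
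\dv b=\sum_{i,k}\partial_iv_k\,\partial_kv_i,\quad\curl b=-\nabla\log\varrho_0(S)\wedge b.
\]
Both $\dv b$ and $\nabla\log\varrho_0(S)$ are bounded in $H^{s-1}$, and multiplication by an $H^{s-1}$-function is bounded on $H^j$ for $0\leq j\leq s-1$. Induction over $j$ shows that $b$ is bounded in $H^s$, hence in $L^\infty$.

Let $(v',S')$ be a second solution with acceleration $b'$, and set $w=v-v'$. Then $(\partial_t+v\cdot\nabla)(S-S')=-w\cdot\nabla S'$, and the field
\[
\varrho_0(S)\big(\partial_tw+v\cdot\nabla w+w\cdot\nabla v'\big)+\big(\varrho_0(S)-\varrho_0(S')\big)b'
\]
is curl-free and therefore orthogonal to $w$. Gronwall's lemma applied to $\int(\varrho_0(S)|w|^2+|S-S'|^2)\dd x$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
By $C(\cdot)$ we denote continuous non-decreasing functions depending only on $d,s,a,\varrho$. Set $\Theta=(S,\eps p)$, $\cL=E(\Theta)^{-1}L$, $N=\|W\|_{W^{1,\infty}}$ and
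\[
\cE^2=\sum_{k=0}^s\int_{\Lambda_\eps}E(\Theta)\cL^kU\cdot\cL^kU\dd x+\|\omega\|_{H^{s-1}}^2+\|S\|_{H^s}^2.
\]

\step{1}{Commutators} For $m\geq1$, write $\cQ_m$ for any finite sum of products $F(W,\eps)\partial^{\beta_1}W\cdots\partial^{\beta_j}W$, where $F$ is smooth, $j\geq2$, all $|\beta_i|\geq1$ and $\sum_i|\beta_i|=m+1$. Set $\cQ_0=0$. Applying \eqref{eq:moser} to the components of $\nabla W$ gives
\[
\|\cQ_m\|_{L^2}\leq C(N)\|W\|_{H^m}.
\]
We have $D_t\Theta=(0,-a^{-1}\dv u)$ and $[D_t,\partial_i]=-\partial_iu\cdot\nabla$. Hence $[D_t,\cL]$ is a homogeneous first-order operator whose coefficients are linear in $\nabla u$ and smooth in $\Theta$. In particular, it contains no factor $\eps^{-1}$. Using \eqref{eq:compact}, \eqref{eq:vorticity} and $[D_t,\cL^k]=\sum_{i<k}\cL^i[D_t,\cL]\cL^{k-1-i}$, we find
\[
(D_t+\eps^{-1}\cL)\cL^kU=\cQ_k,\quad D_t\partial^\beta\omega=\cQ_{|\beta|+1},\quad D_t\partial^\beta S=\cQ_{|\beta|}.
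\]

\step{2}{Energy inequality} For $Z=\cL^kU$, we have $\int E\cL Z\cdot Z\dd x=\int LZ\cdot Z\dd x=0$, so
\[
\frac{\mathrm d}{\mathrm dt}\int EZ\cdot Z\dd x=\int(D_tE+E\dv u)Z\cdot Z\dd x+2\int E\cQ_k\cdot Z\dd x.
\]
Here $|D_tE|\leq C(N)$. The transport equations for $\partial^\beta\omega$ and $\partial^\beta S$ are treated in the same way, and we obtain
\begin{equation}\label{eq:energy}
\cE(t)^2\leq\cE(0)^2+\int_0^tC(N)\,\cE\,(\cE+\|W\|_{H^s})\dd t'.
\end{equation}
The computation is justified for data in $H^{s+1}$. It extends to data in $H^s$ by continuous dependence at fixed $\eps$.

\step{3}{Elliptic estimate} The matrix $E$ is scalar on each of its two diagonal blocks, and $L$ exchanges these blocks. Therefore
\[
\cL^sU=\mathcal D(\Theta)L^sU+\mathcal R,\qquad\partial^\beta\omega=\varrho_0(S)\partial^\beta\curl u+\mathcal R,\quad|\beta|=s-1,
\]
with a smooth positive diagonal matrix $\mathcal D$. Each $\mathcal R$ is a sum of products $F(\Theta)\partial^{\beta_1}\Theta\cdots\partial^{\beta_j}\Theta\,\partial^{\beta_0}U$ with $j\geq1$, $|\beta_i|\geq1$ for $i\geq1$, and $s$ derivatives in total. Applying \eqref{eq:moser} to $\nabla\Theta$ and $U$ gives
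\[
\|\mathcal R\|_{L^2}\leq C(\|\Theta\|_{W^{1,\infty}})\big(\|U\|_{H^{s-1}}+\|U\|_{L^\infty}\|\Theta\|_{H^s}\big).
\]
The corresponding expansions for all orders up to $s$ show that $\cE\leq C(\|W\|_{H^s})$.

Conversely, Plancherel's identity yields
\[
\|U\|_{H^s}\lesssim\|U\|_{L^2}+\|L^sU\|_{L^2}+\sum_{|\beta|=s-1}\|\partial^\beta\curl u\|_{L^2}.
\]
Since $\eps\|p\|_{H^s}\leq1$ and $\|U\|_{L^\infty}\lesssim\|U\|_{H^{s-1}}$, it follows that
\[
\|U\|_{H^s}\leq C(\|S\|_{W^{1,\infty}})\big(\cE+\|U\|_{H^{s-1}}+\|U\|_{L^\infty}\|S\|_{H^s}\big).
\]
We absorb the middle term using $\|U\|_{H^{s-1}}\lesssim\|U\|_{H^s}^{1-1/s}\|U\|_{L^2}^{1/s}$, Young's inequality and $\|U\|_{L^2}\leq C(\|S\|_{L^\infty})\cE$. The result is
\begin{equation}\label{eq:elliptic}
\|W\|_{H^s}\leq C(\|S\|_{W^{1,\infty}})(1+\|U\|_{L^\infty})\,\cE.
\end{equation}

\step{4}{Conclusion} By \eqref{eq:elliptic}, we have $\|W\|_{H^s}\leq C(N)\cE$. Inserting this into \eqref{eq:energy} and applying Gronwall's lemma gives
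\[
\cE(t)\leq\cE(0)\exp\int_0^tC_2(N)\dd t'.
\]
On the other hand, $\|S\|_{W^{1,\infty}}\lesssim\cE$ and $\|U\|_{L^\infty}\leq C(\cE)\|U\|_{H^s}^{1-1/s}$. Thus \eqref{eq:elliptic} and Young's inequality also give $\|W\|_{H^s}\leq C(\cE)$. Together with $\cE(0)\leq C(\|W(0)\|_{H^s})$, this proves the claim.
\end{proof}\subsection{Proof of the spectral results}\label{sec:spectral}
We use the following theorem of \citet{KT}. If $d\geq2$ and $V\in L^{(d+1)/2}(\R^d)$ is real-valued, then the Schr\"odinger operator $-\Delta-V$ on $L^2(\R^d)$ has no positive eigenvalue.

\begin{proof}[Proof of Lemma~\ref{lem:eigen}]
Write $a=a(\sigma,0)$ and $\varrho=\varrho(\sigma,0)$, and let $\kappa=a(0,0)\varrho(0,0)>0$. Suppose that $\cL_\sigma(p,u)=i\lambda(p,u)$ with $\lambda\in\R\setminus\{0\}$. Then $\dv u=i\lambda ap$ and $\nabla p=i\lambda\varrho u$. Hence $p\in H^1(\R^d)$ and
\[
\dv(\varrho^{-1}\nabla p)+\lambda^2ap=0.
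\]
We apply the Liouville transformation $w=bp\in H^1(\R^d)$ with $b=\varrho^{-1/2}$. From $\dv(b^2\nabla p)=b\Delta w-w\Delta b$ we obtain
\[
-\Delta w-Vw=\lambda^2\kappa w,\quad V=\lambda^2(a\varrho-\kappa)-b^{-1}\Delta b.
\]
If $d\geq3$, then $V\in H^{s-2}(\R^d)$. As $s-2>d/2-1$, this space is contained in $L^q(\R^d)$ for $2\leq q\leq d$, which includes $q=(d+1)/2$. If $d=2$, then $|V|\lesssim|\sigma|+|\nabla\sigma|+|\Delta\sigma|\in L^{3/2}(\R^2)$. In both cases the quoted theorem gives $w=0$. Thus $p=0$ and $u=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:RL}]
(i) Let $\mu$ be the spectral measure of $\Psi$ for the self-adjoint operator $-i\cL_\sigma$. It has no atom at zero, because $\Psi$ lies in the range of $\cL_\sigma$, and no other atom by assumption. The expression in question equals
\[
\iint\Big|\frac1K\sum_{k=0}^{K-1}e^{ik(\lambda-\lambda')}\Big|^2\mu(\mathrm d\lambda)\mu(\mathrm d\lambda').
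\]
By dominated convergence, it tends to $(\mu\otimes\mu)(\{\lambda-\lambda'\in2\pi\mathbb Z\})$, which is zero by Fubini's theorem.

(ii) The symbol of $\cL_0$ has the eigenvalues $0$ and $\pm ic|\xi|$, where $c=(a(0,0)\varrho(0,0))^{-1/2}$. The Fourier transform of $\Psi=\cL_0\phi$ has no component in the kernel of the symbol. By Plancherel's identity,
\[
\langle R_0(\tau)\Psi,\Psi(\cdot-y)\rangle_0=\sum_\pm\int_{\R^d}e^{\pm ic\tau|\xi|+iy\cdot\xi}m_\pm(\xi)\dd\xi
\]
for some $m_\pm\in L^1(\R^d)$ independent of $\tau$ and $y$. If $m_\pm\in C_c^\infty(\R^d\setminus\{0\})$, these integrals are $O(|\tau|^{-(d-1)/2})$ uniformly in $y$. This is the dispersive estimate for the wave equation, see \citet[Chapter 8]{BCD}. Such functions are dense in $L^1(\R^d)$ and $d\geq2$, so the claim follows.
\end{proof}

\subsection{Proof of the results on the slow variables}\label{sec:slowproof}
\begin{proof}[Proof of Lemma~\ref{lem:slow}]
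The difference $(u_0^\eps-u_0,S_0^\eps-S_0)$ is bounded in $C^{1,\alpha}$ and tends to zero in $L^2(Q_\eps)$. Interpolation on unit cubes gives
\begin{equation}\label{eq:data}
\|(u_0^\eps-u_0,S_0^\eps-S_0)\|_{W^{1,\infty}(Q_\eps)}\to0.
\end{equation}

\step{1}{Compactness} The functions $S^\eps$ and $\omega^\eps$ are bounded in $C^{1,\alpha}$ and $C^{0,\alpha}$, respectively. Their time derivatives are bounded in $L^2$ by \eqref{eq:compact} and \eqref{eq:vorticity}. Interpolation and the theorems of Arzel\`a--Ascoli and Banach--Alaoglu provide the convergent subsequence. Every ball is eventually contained in $Q_\eps$, so the limits inherit the $H^s$-bound on $\R^d$. The transport equation passes to the limit, since $\nabla S^\eps$ converges locally uniformly.

Let $d=2$. The flow of the Lipschitz field $v$ has a Jacobian bounded from above and below. Along this flow, $S$, $\nabla S$ and $\nabla^2S$ solve linear equations with coefficients bounded by a multiple of $\|\nabla v\|_{L^\infty}$. The only source term occurs in the equation for $\nabla^2S$ and is bounded by a multiple of $|\nabla^2v||\nabla S|$. Since
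\[
\big\||\nabla^2v||\nabla S|\big\|_{L^{3/2}}\leq\|\nabla^2v\|_{L^2}\|\nabla S\|_{L^6}\lesssim M^2,
\]
we conclude that $S(t)\in W^{2,3/2}(\R^2)$ for every $t$.

\step{2}{Localisation} Set $\zeta^\eps=|S^\eps|+|\nabla S^\eps|+|\omega^\eps|$. We have $D_tS^\eps=0$ and $|D_t\nabla S^\eps|\lesssim|\nabla S^\eps|$, and \eqref{eq:vorticity} gives $|D_t\omega^\eps|\lesssim|\omega^\eps|+|\nabla S^\eps|$. The constants depend only on $M$. Hence $\zeta^\eps$ grows at most by a fixed factor along the particle paths of $u^\eps$. These paths move by a bounded distance $A$ up to time $T$. Therefore
\[
\sup_{t\leq T}\sup_{|x|_\eps\geq A_\eps}\zeta^\eps(t,x)\lesssim\sup_{|x|_\eps\geq A_\eps-A}\zeta^\eps(0,x).
\]
The right-hand side tends to zero by \eqref{eq:data}, because $u_0$, $S_0$ and their gradients vanish at infinity.
\end{proof}

\subsection{Asymptotics for the velocity}\label{sec:convproof}
\begin{proof}[Proof of Proposition~\ref{prop:conv}]
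By Lemma~\ref{lem:unique}, it suffices to show that every subsequence has a further subsequence that converges to some solution. Choose it as in Lemma~\ref{lem:slow}(i). By Proposition~\ref{prop:decay}, we may also assume that $\|LU^\eps(t)\|_{L^\infty}\to0$ for almost every $t$. Parts (i) and (ii) of Lemma~\ref{lem:slow} together give
\[
\sup_{t\leq T}\|(S^\eps-S)(t)\|_{W^{1,\infty}(Q_\eps)}\to0.
\]

\step{1}{Uniform convergence at almost every time} Fix $t$ with $\|LU^\eps(t)\|_{L^\infty}\to0$, and let $y_\eps\in Q_\eps$. The translates $W^\eps(t,y_\eps+\cdot)$ are precompact in $C^1_{\mathrm{loc}}(\R^d)$. Every limit point $(\tilde p,\tilde u,\tilde S)$ lies in $H^s(\R^d)$ and satisfies $\nabla\tilde p=0$ and $\dv\tilde u=0$. In particular, $\tilde p=0$.

If $y_\eps=0$, then $\tilde S=S(t)$ and $\curl(\varrho_0(S(t))\tilde u)=\omega(t)$. By the uniqueness in \eqref{eq:helmholtz}, this determines $\tilde u$. Thus $u^\eps(t)$ converges in $C^1_{\mathrm{loc}}$, and by dominated convergence the limit is $v(t)$ for almost every $t$.

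If $|y_\eps|\to\infty$, then Lemma~\ref{lem:slow}(ii) gives $\tilde S=0$ and $\curl\tilde u=0$, hence $\tilde u=0$. The function $v(t)$ and its gradient also vanish at infinity.

Any sequence of points in $Q_\eps$ has a subsequence that is bounded or tends to infinity. Consequently $\|(p^\eps,u^\eps-v)(t)\|_{W^{1,\infty}(Q_\eps)}\to0$ for almost every $t$. Dominated convergence yields $\mathrm{err}_\eps(T)\to0$.

\step{2}{The limit equation} Taking the curl of \eqref{eq:momentum} and integrating in time gives
\[
\omega^\eps(t)=\omega^\eps(0)+\curl\int_0^t\Big(h(S^\eps,\eps p^\eps)p^\eps\nabla p^\eps-u^\eps\cdot\nabla\big(\varrho_0(S^\eps)u^\eps\big)\Big)\dd t'.
\]
By Step 1 and \eqref{eq:data}, we obtain $\omega(t)=\curl m(t)$ with
\[
m(t)=\varrho_0(S_0)u_0-\int_0^tv\cdot\nabla\big(\varrho_0(S)v\big)\dd t'\in\mathrm{Lip}([0,T];L^2(\R^d)).
\]
For almost every $t$, the field $v(t)$ therefore solves \eqref{eq:helmholtz} with the data $r=\varrho_0(S(t))$ and $m(t)$. We redefine it in this way for all $t$, so that $v(0)=v_0$.

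The difference $v(t)-v(t')$ solves \eqref{eq:helmholtz} with the same $r$ and with
\[
m(t)-m(t')-\big(\varrho_0(S(t))-\varrho_0(S(t'))\big)v(t')
\]
in place of $m$. By its transport equation, $S$ is Lipschitz in time with values in $L^2\cap L^\infty$. Hence $v$ is Lipschitz with values in $L^2$. We may now differentiate $\curl(\varrho_0(S)v-m)=0$ in time. Using the transport equation for $S$ once more, we find that $\varrho_0(S)(\partial_tv+v\cdot\nabla v)$ is curl-free. Thus $(v,S)$ solves \eqref{eq:limit} on $[0,T]$.
\end{proof}

\end{document}
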